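\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\so}{\mathbf{SO}(3)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Regularity of Explicit Bj\"orling Surfaces]{A Short Proof of Regularity for Explicit Bj\"orling Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10}

\begin{abstract}
L\'opez and Weber lift a large class of plane curves to space curves that carry explicit minimal surfaces with a rotating normal. They prove that these surfaces are defined on the whole complex plane and are regular for generic values of the lifting parameter. We give a shorter proof that uses no Weierstrass data: one inner product with a null vector locates all singular points. We also show that a fixed lift of a trigonometric curve gives a regular surface for all but finitely many rotation speeds.
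\end{abstract}

\maketitle

\section{Introduction}

The normal of the helicoid turns at constant speed about a straight line. Minimal surfaces whose normal turns about a circle were studied by Mira (\cite{mira}) and by Meeks and Weber (\cite{mw}), who also treated more general core curves. The Bj\"orling formula provides such a surface near any regular analytic curve, but in general it neither gives a closed expression nor prevents singularities away from the curve.

L\'opez and Weber (\cite{lw}) addressed both difficulties for curves with a prescribed horizontal projection. Given a plane curve whose coordinates are exponential polynomials, they construct lifts to $\R^3$, depending on a parameter $\lambda$, together with rotating normals. Their main result (\cite[Theorems 4.1 and 4.4]{lw}) says that the resulting surfaces are explicit, are defined on all of $\C$, and, under a mild condition on the rotation, are regular for generic $\lambda$.

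Their proof is the only one we know of. It expands the Bj\"orling integrand in coordinates, solves for the Gauss map and the height differential, and identifies these as the quotient and the product of two auxiliary functions. This computation is described there as tedious and is left out. The common zeros of the two functions are then studied.

In the proof below the integrand is never expanded. It is a linear combination of two vectors, one of which is null and nowhere zero. Taking the inner product with this vector shows that the integrand vanishes only if both coefficients do, and this is all that is needed. The Weierstrass representation, the auxiliary functions and the comparison of zeros with poles drop out, and no computation is left to the reader.

The construction of the lift is that of \cite{lw}, and so is the final use of the identity theorem. Our contribution is the argument between these two steps. Describing a minimal surface by moving a null vector is a known idea; the closest version we know is the quaternionic representation of Altavilla, Schr\"ocker, \v{S}\'ir and Vr\v{s}ek (\cite{assv}). For polynomial data, the lifts are Pythagorean-hodograph curves (\cite{fs}) with their Euler--Rodrigues frames (\cite{ch}). We use no result from any of these papers.

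Section \ref{sec:integrand} recalls the Bj\"orling formula. Section \ref{sec:lifts} contains the proof, followed by a variant in which the lift is fixed and the rotation speed varies. We end with three examples. The last one shows that the exceptional values of $\lambda$ can be dense in an interval, so that ``generic'' cannot mean ``outside a discrete set''.

\section{The Bj\"orling Integrand}\label{sec:integrand}

We write $\wedge$ for the cross product and $\ip{\xi}{\eta}=\sum_j\xi_j\eta_j$ for the complex \emph{bilinear} inner product on $\C^3$. A vector $\xi$ is \emph{null} if $\ip{\xi}{\xi}=0$.

Let $c:\R\to\R^3$ be a regular analytic curve and $n$ an analytic unit normal field along it. Suppose that
\[
\varphi=c'-i\,n\wedge c'
\]
extends holomorphically to $\C$. The \emph{Bj\"orling surface} with data $\{c,n\}$ is then
\begin{equation}\label{eqn:bj}
X(w)=c(0)+\re\int_0^w\varphi(\zeta)\,d\zeta\ ,\qquad w=t+i\tau\in\C\ .
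\end{equation}
We recall why this is the desired surface. The map $X$ is harmonic, and $X_t-iX_\tau=\varphi$. On the real axis, $c'$ and $n\wedge c'$ are orthogonal and of equal length, so $\varphi$ is null there and hence everywhere. This says that $X_t$ and $X_\tau$ are orthogonal and of equal length at every point. Thus $X$ is a conformal minimal immersion except at the zeros of $\varphi$, which are its \emph{singular points}. It is \emph{regular} if there are none. Along the real axis we have $X=c$ and $X_t\wedge X_\tau=|c'|^2n$.

The following term is taken from \cite{lw}.

\begin{definition}
A function $\R\to\R$ is \emph{polyexp} if it lies in the complex linear span of the functions $t^me^{kt}$, with $m\ge0$ an integer and $k\in\C$. A vector or matrix is polyexp if its entries are.
\end{definition}

Polyexp functions extend to entire functions. They are closed under sums, products and derivatives, and integration by parts gives them explicit polyexp antiderivatives. So if $c'$ and $n\wedge c'$ are polyexp, the surface \eqref{eqn:bj} is defined on $\C$ and can be written in closed form. We then call it \emph{explicit}.

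\section{Lifts and Their Singular Points}\label{sec:lifts}

Let $(x(t),y(t))$ be a polyexp plane curve and $\lambda\ne0$ a real number. Following \cite{lw}, put $v=(x',y',\lambda)$ and define the matrix $\Psi=\Psi_\lambda(t)$ by
\begin{equation}\label{eqn:psi}
2\lambda\,\Psi\xi=2\ip{v}{\xi}\,v-\ip{v}{v}\,\xi\ .
\end{equation}

\begin{theorem}[L\'opez--Weber]\label{thm:lift}
The matrices $\Psi_\lambda(t)$ form a polyexp curve in $\R\cdot\so$. Their third column is the derivative of a regular polyexp space curve $c=(x,y,z)$.
\end{theorem}

\begin{proof}
The entries of $\Psi$ are polynomials in $x'$ and $y'$. For real $t$, the number $\mu=\ip{v}{v}/(2\lambda)$ is nonzero, and $H=\Psi/\mu$ fixes $v$ and equals $-1$ on $v^\perp$. Hence $H\in\so$. With $e_3=(0,0,1)$, the third column is $\Psi e_3=(x',y',\lambda-\mu)$, which has length $|\mu|$. Take for $z$ an antiderivative of $\lambda-\mu$.
\end{proof}

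Now choose $a,b\in\R$ and set $\alpha=at+b$ and $u=(\cos\alpha,\sin\alpha,0)$. The rotating normal of \cite{lw} is $n=Hu$. It is a unit vector orthogonal to $c'=\mu He_3$. We denote the components of $(x',y')$ in the rotating frame by
\[
p=x'\cos\alpha+y'\sin\alpha\ ,\qquad q=y'\cos\alpha-x'\sin\alpha\ .
\]
These are entire functions that do not depend on $\lambda$. We can now state and prove the main theorem.

\begin{theorem}[L\'opez--Weber]\label{thm:main}
The Bj\"orling surface with data $\{c,n\}$ is explicit and defined on $\C$. It is singular at $w$ if and only if
\begin{equation}\label{eqn:sing}
p(w)=0\qquad\text{and}\qquad\lambda=-i\,q(w)\ .
\end{equation}
If $p\not\equiv0$, it is regular for all but countably many $\lambda$. For a nonconstant plane curve, $p\equiv0$ holds for at most one pair $(a,b)$, with $b$ taken modulo $\pi$.
\end{theorem}

\begin{proof}
Rotations preserve cross products, so $n\wedge c'=\mu H(u\wedge e_3)=\Psi(u\wedge e_3)$ on the real axis. This is polyexp, and therefore the surface is explicit and defined on $\C$. Its integrand is $\varphi=\Psi N$, where
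\[
N=e_3-i\,u\wedge e_3=(-i\sin\alpha,\ i\cos\alpha,\ 1)
\]
is null and nowhere zero. By \eqref{eqn:psi}, we have on all of $\C$
\begin{equation}\label{eqn:key}
2\lambda\,\varphi=2\ip{v}{N}\,v-\ip{v}{v}\,N\ .
\end{equation}

Suppose that $\varphi$ vanishes at $w$. The inner product of \eqref{eqn:key} with $N$ gives $\ip{v}{N}^2=0$ at $w$, and then \eqref{eqn:key} itself gives $\ip{v}{v}=0$. Conversely, these two equations imply $\varphi(w)=0$. Since
\[
\ip{v}{N}=\lambda+iq\qquad\text{and}\qquad\ip{v}{v}=p^2+q^2+\lambda^2\ ,
\]
they are equivalent to \eqref{eqn:sing}. If $p\not\equiv0$, then $p$ has at most countably many zeros, and each of them excludes at most one $\lambda$.

Finally, let $p\equiv0$ for two angle functions $\alpha$ and $\tilde\alpha$. On an interval where $(x',y')\ne0$, both give directions perpendicular to $(x',y')$. The affine function $\alpha-\tilde\alpha$ thus takes values in $\pi\Z$ there, and so it is a constant in $\pi\Z$.
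\end{proof}

This completes the proof of the result of \cite{lw}. The rest of the paper consists of comments and applications.

\begin{remark}
We compare the statements with those in \cite{lw}. Theorem 4.1 there names the first column of $\Psi$, while its proof uses the third; a cyclic permutation of the columns converts one version into the other. Theorem 4.4 there leaves implicit that the curve is nonconstant and that $b$ is taken modulo $\pi$ when the pairs $(a,b)$ are counted. Its proof excludes the values that $\lambda$ takes on a discrete set of points $w$, and these are the values excluded by \eqref{eqn:sing}. They need not be discrete themselves, as we will see in Section \ref{sec:dense}.
\end{remark}

\begin{remark}
The criterion \eqref{eqn:sing} also settles the case $p\equiv0$. If $q$ is constant, then it is real, and the surface is regular for every $\lambda$. An instance is the circle $(\cos t,\sin t)$ with $\alpha=t$. If $q$ is not constant, it omits at most one complex value by Picard's theorem, so it attains one of the values $\pm i\lambda$. As $q(\bar w)=\overline{q(w)}$, it attains both, and the surface is singular for every $\lambda$. This second alternative is the behavior described in \cite[Remark 4.5]{lw}.
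\end{remark}

The lift of a closed curve closes up only when $\lambda^2$ is the mean value of $x'^2+y'^2$, and a statement about generic $\lambda$ does not cover this choice. However, the equation $\ip{v}{v}=0$ does not involve the rotation, and so we can fix $\lambda$ and vary $a$ instead.

\begin{theorem}\label{thm:speed}
Fix the plane curve and $\lambda\ne0$. For all $a$ outside a countable set, the Bj\"orling surface with data $\{c,n\}$ is regular for every $b$. If $x'$ and $y'$ are trigonometric polynomials of period $2\pi$, only finitely many $a$ have to be excluded.
\end{theorem}

\begin{proof}
Every singular point lies in the zero set $Z$ of $\ip{v}{v}=x'^2+y'^2+\lambda^2$. This set is independent of $a$ and $b$. It misses the real axis and is therefore at most countable. At a singular point $w$, equation \eqref{eqn:sing} gives $x'+iy'=e^{i\alpha}(p+iq)=-\lambda e^{i\alpha}$. Taking absolute values, we obtain
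\[
|x'(w)+iy'(w)|=|\lambda|\,e^{-a\im w}\ .
\]
As $\im w\ne0$, each $w\in Z$ satisfies this for at most one $a$. In the trigonometric case, $Z$ is finite modulo $2\pi$, and the equation is unchanged under $w\mapsto w+2\pi$.
\end{proof}

\section{Examples}

We apply \eqref{eqn:sing} to two constructions from \cite{lw}, and then to a curve with many exceptional parameters.

\subsection{An Ellipse}

For $(x,y)=(\cos t,3\sin t)$ and $\alpha=2t$ we find
\[
p=(4\cos^2t+1)\sin t\ ,\qquad q=(4\cos^2t-1)\cos t\ .
\]
Where $\sin w=0$, the number $-iq(w)=\pm3i$ is not real. At the other zeros of $p$ we have $\cos w=\pm i/2$ and $-iq(w)=\mp1$. So the surface is singular exactly for $\lambda=\pm1$, in agreement with \cite[Section 5.2]{lw}.

\subsection{Trefoils}

The knotted minimal M\"obius strips of \cite[Section 5.5]{lw} come from the curves
\[
x+iy=e^{it}\cos t-\kappa e^{-it}\ ,\qquad 0<\kappa<\tfrac12\ ,
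\]
with $\alpha=(t+\pi)/2$ and $\lambda^2=1+\kappa^2$. Their regularity is stated there without details. We have
\[
p+iq=e^{-i\alpha}(x'+iy')=e^{3it/2}+\kappa e^{-3it/2}\ ,
\]
so $p=(1+\kappa)\cos(3t/2)$. All zeros of $p$ are real, and $q$ is real at these points. Hence \eqref{eqn:sing} has no solution with real $\lambda\neq0$, and the surface is regular for every lift, including the closed one.

\subsection{A Curve with Dense Exceptional Parameters}\label{sec:dense}

Consider the regular polyexp curve
\[
(x,y)=\Bigl(\sinh t,\ \tfrac1{\sqrt2}\cosh(\sqrt2\,t)\Bigr)
\]
with $a=b=0$. Then $p=\cosh t$ and $q=\sinh(\sqrt2\,t)$. The zeros of $p$ are $w=i\pi(k+\frac12)$ with $k\in\Z$, so the surface is singular exactly for
\[
\lambda=\sin\bigl(\sqrt2\,\pi(k+\tfrac12)\bigr)\ ,\qquad k\in\Z\ .
\]
Since $\sqrt2$ is irrational, these values are dense in $[-1,1]$. The countable exceptional set in Theorem \ref{thm:main} can therefore not be replaced by a discrete set, or even by a nowhere dense one.

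\end{document}
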